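\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Jacobians of proper holomorphic maps and the injectivity problem
for circular domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
The disc has proper holomorphic self-maps of every degree. For $k\geq 2$, the
ball of $\C^k$ has only its automorphisms, as Alexander proved
(\cite{alexander}, 1977). This leads to a well-known problem.
\begin{question}
Let $\om\Subset\C^k$, $k\geq 2$, be a pseudoconvex domain with smooth boundary.
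Must every proper holomorphic map $\om\to\om$ be injective?
\end{question}
Bedford and Bell (\cite{bedbell}, 1982) gave a positive answer for real analytic
boundaries, and Berteloot (\cite{berteloot}, 1998) for complete Reinhardt
domains. We are concerned with \emph{complete circular} domains, those for which
$\zeta\om\subset\om$ whenever $|\zeta|\leq 1$. Coupet, Pan and Sukhov
(\cite{cps}, 1999) treated the ones of finite type in $\C^2$. Opshtein
(\cite{op}, 2005) replaced finite type by $LB$-regularity, a condition on
plurisubharmonic peak functions. His main result \cite[Th\'eor\`eme 3]{op} answers
the question for pseudoconvex, $LB$-regular, complete circular domains of $\C^2$
with smooth gauge. Its proof rests on two dynamical theorems, one for recurrent
maps and one for non-recurrent maps, on the linking of Hopf circles, and on
entropy estimates. Later, Janardhanan (\cite{jan}, 2015) covered domains of
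finite type in all dimensions, using Opshtein's theorem on recurrent maps.

The purpose of this article is to give a short proof of Opshtein's main result
which needs none of these tools. We only look at the Jacobians of the iterates on
one fixed strictly pseudoconvex piece of the boundary, where they are easy to
bound from below.

This bound alone settles the recurrent case. A self-map is \emph{recurrent} if a
subsequence of its iterates converges locally uniformly to a holomorphic
retraction $\rho:\om\to\om$; the image of $\rho$ is its \emph{retract}. Under the
hypotheses below, \cite[Th\'eor\`eme 1]{op} says that the retract has dimension at
least $2$. We obtain:
\begin{thmA}
Let $\om\Subset\C^k$, $k\geq 2$, be a domain with a smooth global
plurisubharmonic defining function. Every recurrent proper holomorphic self-map
of $\om$ is an automorphism, and its retract is $\om$.
\end{thmA}
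Our main theorem does not depend on Theorem A. It contains
\cite[Th\'eor\`eme 3]{op}, and removes both the $LB$-regularity and the restriction
on the dimension.
\begin{thmB}
Let $\om\Subset\C^k$, $k\geq 2$, be a pseudoconvex complete circular domain whose
gauge is smooth away from the origin. Every proper holomorphic map
$f:\om\to\om$ is an automorphism.
\end{thmB}
By a result of Haridas and Janardhanan \cite{hj}, the hypothesis on the gauge
holds as soon as $b\om$ is smooth. The question thus has a positive answer for
all complete circular domains.

Here is the idea. The holomorphic vector fields tangent to $b\om$ near a strictly
pseudoconvex point form a finite-dimensional space. By linear algebra, $f^n$ then
pushes the radial field forward to a holomorphic field. It follows that the
Jacobian of $f^n$ behaves like a homogeneous polynomial, whose degree grows
exponentially with $n$ unless $f$ is injective. Such growth is incompatible with
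the bounds on the Jacobians.

Several ingredients come from earlier work. The use of the finite-dimensional
algebra of tangent fields to study proper self-maps is due to Berteloot
\cite{berteloot}, for Reinhardt domains. That the branch locus should be a cone
is the guiding idea of \cite{cps,jan}, where it is deduced from finite type. The
transformation rule for the Levi determinant is classical in this subject (see
\cite{bedbell}), and the combination of the Hopf lemma with the invariance of the
Levi form is applied to iterates in \cite[\S 3]{op}.

\medskip
Section 1 lists the known results that we use, and Section 2 gives the bound on
Jacobians. Theorem A is proved in Section 3 and Theorem B in Section 4. For
completeness, an appendix proves the finite-dimensionality mentioned above.
Opshtein's theorem on non-recurrent maps \cite[Th\'eor\`eme 2]{op} is neither used
nor reproved.

\paragraph{Notation:}
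\begin{itemize}
\item Throughout, $k\geq 2$ and $\om$ is a bounded domain of $\C^k$ with smooth
  boundary $b\om$.
\item $F'$ is the differential of $F$, $J_F=\det F'$, and $f^n$ is the $n$-th
  iterate of $f$.
\item $N(z)=\inf\{t>0:\ z/t\in\om\}$ is the gauge of a complete circular domain.
\item A vector field is a map $X$ with values in $\C^k$. It is \emph{tangent} to a
  real hypersurface $S$ if $X(x)$ lies in the real tangent space $T_xS$ for all
  $x\in S$.
\end{itemize}

\section{Preliminaries.}
\subsection{Structure of proper holomorphic maps.}
\begin{theorem}[see {\cite[Chapter 15]{rudin}}]\label{cover}
A proper holomorphic map $F:\om\to\om$ is open and surjective, and its critical
values form a proper analytic subset of $\om$. All regular values have the same
finite number $\deg F$ of preimages, and critical values have fewer.
\end{theorem}
Hence $\deg F^n=(\deg F)^n$, and $F$ is an automorphism if $\deg F=1$. Moreover,
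\emph{a holomorphic function on $\om$ which is constant on the fibres of $F$ has
the form $q\circ F$ with $q$ holomorphic}. Indeed, $q$ is continuous because $F$
is a proper surjection, it is holomorphic off the critical values, and Riemann's
extension theorem applies.

The first extension theorem below serves for Theorem B (it is stated in this form
in \cite[\S 2]{jan}). The second serves only for Theorem A.
\begin{theorem}[Bell {\cite[Theorem 2]{bell}}]\label{bell}
A proper holomorphic self-map of a bounded complete circular domain with
continuous gauge extends holomorphically to a neighbourhood of the closure.
\end{theorem}
\begin{theorem}[Boas--Straube \cite{bs}, with \cite{bc} or \cite{df}]\label{smooth}
If $\om$ has a smooth global plurisubharmonic defining function, its proper
holomorphic self-maps extend smoothly to $\overline\om$.
\end{theorem}
By properness, these extensions send $b\om$ into $b\om$.

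\subsection{Tangent vector fields.}
The following local fact is classical \cite{tanaka,cm}; see the appendix for a
direct proof.
\begin{lemma}\label{finite}
Let $S\subset\C^k$ be a smooth real hypersurface, strictly pseudoconvex at $p$.
The germs at $p$ of holomorphic vector fields tangent to $S$ form a
finite-dimensional real vector space.
\end{lemma}

\subsection{The Hopf lemma.}
\begin{lemma}[Hopf]\label{hopf}
Let $B\subset\om$ be a closed ball. There is $c>0$ such that every continuous
negative subharmonic function $v$ on $\om$ satisfies
$|v(z)|\geq c\,(\min_B|v|)\operatorname{dist}(z,b\om)$ for all $z\in\om$.
\end{lemma}
This is the usual Hopf lemma for the harmonic function on $\om\setminus B$ equal
to $-1$ on $bB$ and to $0$ on $b\om$, which dominates $v/\min_B|v|$.

\section{Boundary Jacobians of proper holomorphic maps.}\label{secjac}
Assume that $\om$ has a defining function $\chi$ which is smooth near $b\om$, and
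continuous, negative and plurisubharmonic in $\om$. For a function $r$ vanishing
on $b\om$, consider on $b\om$ the Levi determinant
\[
L(r)=\left|\det\begin{pmatrix}0&r_{\bar z_j}\\ r_{z_i}&r_{z_i\bar z_j}
\end{pmatrix}\right| .
\]
The continuous function $L:=L(\chi)$ is positive exactly at the strictly
pseudoconvex points. Fix a point $p\in b\om$ at maximal distance from the origin.
It is strictly pseudoconvex, so
\[
U:=\{x\in b\om:\ L(x)>L(p)/2\}
\]
is an open neighbourhood of $p$ in $b\om$. Fix also a closed ball $B\subset\om$.

If $F:\om\to\om$ is proper, holomorphic and smooth on $\overline\om$, then
$\chi\circ F$ vanishes on $b\om$. Near $b\om$ we may therefore write
$\chi\circ F=\lambda_F\,\chi$ with $\lambda_F$ smooth.
\begin{lemma}\label{jac}
There is $c>0$, independent of $F$, such that
\begin{enumerate}
\item[i)] $\lambda_F\geq c\min_B|\chi\circ F|>0$ on $b\om$,
\item[ii)] $|J_F|^2\geq c\,\lambda_F^{k+1}$ on $U$.
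\end{enumerate}
\end{lemma}
\begin{proof}
Since $|\chi|$ is comparable to the distance to $b\om$, i) is Lemma \ref{hopf}
for $v=\chi\circ F$. The chain rule gives $L(\chi\circ F)=|J_F|^2\,(L\circ F)$.
Subtracting multiples of the first row and column from the others gives
$L(\lambda_F\chi)=\lambda_F^{k+1}L$. Thus
\begin{equation}\label{levi}
|J_F|^2\,(L\circ F)=\lambda_F^{k+1}L\qquad\text{on } b\om .
\end{equation}
As $L\circ F\leq\max_{b\om}L$, and $L>L(p)/2$ on $U$, we get ii).
\end{proof}

\section{A model situation: recurrent dynamics.}
To prove Theorem A, it is enough to carry the bound of Lemma \ref{jac} from $U$
into the domain. We use a standard argument on level sets, which also appears in
the appendix of \cite{op}.
\begin{lemma}\label{cap}
There is a non-empty open set $\omega\subset\om$ such that
$g(\omega)\subset g(U)$ for every function $g$ holomorphic in $\om$ and
continuous on $\overline\om$.
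\end{lemma}
\begin{proof}
Let $h(z)=\re\langle z-p,p\rangle$. On $\overline\om$ we have $|z|\leq|p|$, hence
$|z-p|^2\leq-2h(z)$. Choose $\varepsilon>0$ so that
$b\om\cap\{h>-\varepsilon\}\subset U$, and put $\omega=\om\cap\{h>-\varepsilon\}$.
Let $z\in\omega$, and suppose that the compact set
$A=\{g=g(z)\}\subset\overline\om$ misses $U$. The set $K$ where $h_{|A}$ is
maximal is then a compact subset of $\om$. By the maximum principle, an
irreducible component of $A\cap\om$ which meets $K$ is contained in $K$. It is a
compact analytic set of dimension at least $k-1\geq1$, which is impossible.
\end{proof}
\begin{proof}[Proof of Theorem A]
The map $f$ is smooth on $\overline\om$ by Theorem \ref{smooth}. Let $f^{n_j}$
converge to the retraction $\rho$. The sets $f^{n_j}(B)$ stay in a compact subset
of $\om$, so Lemma \ref{jac} gives $\delta>0$ with $|J_{f^{n_j}}|\geq\delta$ on
$U$ for all $j$. By Lemma \ref{cap} this also holds on $\omega$. Thus
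$J_\rho\not\equiv0$, and $\rho(\om)$ has interior points. Since $\rho$ is the
identity on $\rho(\om)$, it is the identity on $\om$. Finally, $f(x)=f(y)$
implies $\rho(x)=\rho(y)$, so $f$ is injective.
\end{proof}

\section{Proper holomorphic self-maps of complete circular domains.}
Let $\om$ and $f$ be as in Theorem B. Since $\om$ is pseudoconvex, its gauge $N$
is plurisubharmonic, and $dN\neq0$ on $b\om=\{N=1\}$ by homogeneity. So Section
\ref{secjac} applies with $\chi=N-1$. Formula (\ref{levi}) for the rotations
$z\mapsto e^{i\theta}z$ shows that they preserve $L$, hence $U$. By Theorem
\ref{bell}, each $f^n$ is holomorphic near $\overline\om$.

We first attach to $J_{f^n}$ a homogeneous polynomial whose degree controls
$\deg f^n$. We then show that the degree of this polynomial cannot grow
exponentially.

\subsection{Two lemmas.}
\begin{lemma}\label{push}
Let $F=f^n$. There is a holomorphic vector field $Y$ on $\om$ such that
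\begin{equation}\label{euler}
F'(z)z=Y(F(z))\qquad\text{for all } z\in\om .
\end{equation}
\end{lemma}
\begin{proof}
The pull-back $f^*X=(f')^{-1}(X\circ f)$ is a linear operator on the meromorphic
vector fields of $\om$. It is injective because $f$ is open. Let $X_0(z)=iz$, let
\[
X_j=(f^*)^jX_0=i\,\big((f^j)'\big)^{-1}f^j ,
\]
and let $E$ be the real span of the $X_j$, $j\geq0$.

The field $X_0$ generates the rotations, so it is tangent to $b\om$. By Lemma
\ref{jac}, $f^j$ is a local biholomorphism at $p$, and it sends $b\om$ into
$b\om$. Hence $X_j$ is holomorphic and tangent to $b\om$ near $p$. An element of
$E$ is determined by its germ at $p$, so $E$ is finite-dimensional by Lemma
\ref{finite}. The injective map $f^*:E\to E$ is therefore onto, and so is
$F^*=(f^*)^n$.

Write $X_0=F^*(iY)$ with $iY\in E$. The field $Y$ is holomorphic outside a proper
analytic subset $A$ of $\om$, and (\ref{euler}) holds whenever $F(z)\notin A$.
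Since $F'(z)z$ is bounded on $\om$ and $F$ is onto, $Y$ is bounded on
$\om\setminus A$. It thus extends holomorphically to $\om$, and (\ref{euler})
holds everywhere by continuity.
\end{proof}

The next argument is a variant of H.~Cartan's linearization of circle actions.
\begin{lemma}\label{poly}
Let $F=f^n$. There are a non-zero homogeneous polynomial $P$, of some degree $m$,
and a holomorphic function $g$ on $\om$ such that
\[
P=g\,J_F,\qquad g(0)=1,\qquad \deg F\leq(m+1)^k .
\]
\end{lemma}
\begin{proof}
Expand $F=a+\sum_{j\geq1}Q_j$, where $a=F(0)$ and $Q_j:\C^k\to\C^k$ is a
homogeneous polynomial map of degree $j$. The series converges locally uniformly
on $\om$, since $\om$ is complete circular.

Suppose that $F(x)=F(y)$. By (\ref{euler}), the curves $F(e^{-t}x)$ and
$F(e^{-t}y)$, $t\geq0$, solve $\dot\gamma=-Y(\gamma)$ with the same initial value.
They coincide, and comparing the powers of $e^{-t}$ gives $Q_j(x)=Q_j(y)$ for all
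$j$. Therefore $Q_j=q_j\circ F$ with $q_j:\om\to\C^k$ holomorphic.

As $F$ is proper and onto, the series $a+\sum q_j$ converges locally uniformly to
the identity of $\om$. So $\sum q_j'(a)=\mathrm{Id}$, and the rows of the matrices
$q_j'(a)$ span $\C^k$. Among the scalar components of the $q_j$ we can thus choose
$w_1,\dots,w_k$ such that $w=(w_1,\dots,w_k)$ satisfies $J_w(a)\neq0$. The
components of $H=w\circ F$ are homogeneous polynomials, of degrees
$d_1,\dots,d_k\geq1$. Hence
\[
J_H=(J_w\circ F)\,J_F
\]
is a non-zero homogeneous polynomial of degree $m=\sum(d_i-1)$. Put
$P=J_H/J_w(a)$ and $g=(J_w\circ F)/J_w(a)$.

Finally, take a regular value $b$ of $F$ with $J_w(b)\neq0$. Its $\deg F$
preimages are non-degenerate solutions of the polynomial system $H=w(b)$. By
B\'ezout's theorem, $\deg F\leq d_1\cdots d_k\leq(m+1)^k$.
\end{proof}

\subsection{Proof of Theorem B.}
For $n\geq1$, let $P_n$, $g_n$ and $m_n$ be given by Lemma \ref{poly}.

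\medskip\noindent
\underline{Step 1:} \emph{there is $C>1$ such that $C^{-n}\leq|J_{f^n}|\leq C^n$
on $U$ for all $n\geq 1$.}
On $b\om$ we have $J_{f^n}=\prod_{j<n}J_f\circ f^j$, which gives the upper bound.
We also have
$\lambda_{f^n}=\prod_{j<n}\lambda_f\circ f^j\geq(\min_{b\om}\lambda_f)^n$, so
Lemma \ref{jac} gives the lower bound.

\medskip\noindent
\underline{Step 2:} \emph{$C^{-n}\leq|P_n|\leq C^n$ on $U$.}
Let $x\in U$ with $P_n(x)\neq0$, and set
$\varphi(\zeta)=\zeta^{-m_n}J_{f^n}(\zeta x)$ for $0<|\zeta|\leq1$. Then
\[
\varphi(\zeta)\,g_n(\zeta x)=P_n(x)\qquad\text{for } 0<|\zeta|<1 .
\]
So $\varphi$ extends holomorphically to $0$ with $\varphi(0)=P_n(x)$, and it has
no zero in the unit disc. On the unit circle $C^{-n}\leq|\varphi|\leq C^n$, by
Step 1 and the invariance of $U$ under rotations. The maximum principle for
$\varphi$ and $1/\varphi$ gives $C^{-n}\leq|P_n(x)|\leq C^n$. As $P_n$ is
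homogeneous and non-zero, the points $x$ with $P_n(x)\neq 0$ are dense in $U$, and
the bounds hold on all of $U$.

\medskip\noindent
\underline{Step 3:} \emph{$f$ is injective.}
Consider the open cone $\Gamma=\{tx:\ t>0,\ x\in U\}$. By Step 2 and homogeneity,
$P_n$ has no zero in $\Gamma$, and
\[
\big|\log|P_n|-m_n\log N\big|\leq n\log C\qquad\text{on }\Gamma .
\]
Suppose that $\deg f\geq2$. Lemma \ref{poly} gives $m_n\geq2^{n/k}-1$, so
$n/m_n\to0$. Then $\log N$ is the uniform limit on $\Gamma$ of the pluriharmonic
functions $m_n^{-1}\log|P_n|$, and is itself pluriharmonic there. But $\log N$ is
a defining function of $\om$ near the strictly pseudoconvex point $p\in\Gamma$.
This contradiction shows that $\deg f=1$, so $f$ is an automorphism.\qed

\appendix
\section{Tangent vector fields at a strictly pseudoconvex point.}
We prove Lemma \ref{finite} by the usual reduction to the quadric. It suffices to
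show that a non-zero tangent germ $X$ has a non-zero $2$-jet at $p$.

Choose holomorphic coordinates $(z,w)\in\C^{k-1}\times\C$ centred at $p$ in which
$S$ has a smooth defining function
\[
r=r_0+O(|z|^3+|z||w|+|w|^2),\qquad r_0=2\re w-|z|^2 .
\]
Let $\Lambda_t(z,w)=(tz,t^2w)$ for $t>0$. As $t\to0$, the functions
$r_t=t^{-2}r\circ\Lambda_t$ tend to $r_0$ in $\mathcal C^1$ on compact sets. The
field $\Lambda_t^*X=\Lambda_t^{-1}\circ X\circ\Lambda_t$ is tangent to
$\{r_t=0\}$. It is obtained by multiplying each Taylor monomial of each component
of $X$ by a power of $t$, of exponent at least $-2$. Let $s$ be the smallest
exponent which occurs. Then $t^{-s}\Lambda_t^*X$ converges locally uniformly to a
non-zero polynomial field $Z$, made up of some of the monomials of $X$, and $Z$ is
tangent to $\{r_0=0\}$. It remains to prove the following.

\medskip\noindent
\textbf{Fact.} \emph{A holomorphic polynomial field $Z$ tangent to $\{r_0=0\}$ has
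degree at most $2$.}

\begin{proof}
Write $Z=(\alpha,\beta)$ with values in $\C^{k-1}\times\C$, and
$z\cdot\xi=\sum z_i\xi_i$. Tangency means that $\re(\beta-\alpha\cdot\bar z)=0$
when $w+\bar w=z\cdot\bar z$. Complexifying this polynomial identity, we get
\[
\beta(z,w)-\alpha(z,w)\cdot\xi=\bar\alpha(\xi,\tau)\cdot z-\bar\beta(\xi,\tau)
\qquad\text{when } w+\tau=z\cdot\xi ,
\]
where the bars conjugate the coefficients. So, for the linear form
$\ell_\xi(z,w)=w-z\cdot\xi$, the function $\ell_\xi\circ Z$ is affine on every
level set of $\ell_\xi$. At every point of $\C^k$ we thus have
$\ell_\xi(Z''(v,v))=0$ whenever $\ell_\xi(v)=0$.

If the $z$-component of $v$ is not zero, the forms $\ell_\xi$ which vanish at $v$
span the annihilator of $v$. Hence $Z''(v,v)\wedge v=0$ for these $v$, and for all
$v$ by continuity. Differentiating with respect to the base point in a direction
$u$ gives
\[
Z'''(u,v,v)\wedge v=0\qquad\text{for all } u,v\in\C^k .
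\]
In particular $Z'''(v,v,v)\wedge v=0$. Differentiating this with respect to $v$ in
the direction $u$ gives
\[
3\,Z'''(u,v,v)\wedge v+Z'''(v,v,v)\wedge u=0 .
\]
So $Z'''(v,v,v)\wedge u=0$ for all $u$ and $v$. Since $k\geq2$, it follows that
$Z'''=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alexander} H.~Alexander. Proper holomorphic mappings in $\C^n$.
\emph{Indiana Univ. Math. J.} 26 (1977), 137--146.

\bibitem{bedbell} E.~Bedford and S.~Bell. Proper self maps of weakly pseudoconvex
domains. \emph{Math. Ann.} 261 (1982), 47--49.

\bibitem{bell} S.~Bell. Proper holomorphic mappings between circular domains.
\emph{Comment. Math. Helv.} 57 (1982), 532--538.

\bibitem{bc} S.~Bell and D.~Catlin. Boundary regularity of proper holomorphic
mappings. \emph{Duke Math. J.} 49 (1982), 385--396.

\bibitem{berteloot} F.~Berteloot. Holomorphic vector fields and proper
holomorphic self-maps of Reinhardt domains. \emph{Ark. Mat.} 36 (1998), 241--254.

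\bibitem{bs} H.~P.~Boas and E.~J.~Straube. Sobolev estimates for the
$\bar\partial$-Neumann operator on domains in $\C^n$ admitting a defining function
that is plurisubharmonic on the boundary. \emph{Math. Z.} 206 (1991), 81--88.

\bibitem{cm} S.~S.~Chern and J.~K.~Moser. Real hypersurfaces in complex manifolds.
\emph{Acta Math.} 133 (1974), 219--271.

\bibitem{cps} B.~Coupet, Y.~Pan and A.~Sukhov. On proper holomorphic mappings from
domains with $\mathbf T$-action. \emph{Nagoya Math. J.} 154 (1999), 57--72.

\bibitem{df} K.~Diederich and J.~E.~Forn{\ae}ss. Boundary regularity of proper
holomorphic mappings. \emph{Invent. Math.} 67 (1982), 363--384.

\bibitem{hj} P.~Haridas and J.~Janardhanan. A note on the smoothness of the
Minkowski function. arXiv:1805.11023.

\bibitem{jan} J.~Janardhanan. Proper holomorphic mappings of balanced domains in
$\C^n$. \emph{Math. Z.} 280 (2015); arXiv:1404.4716.

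\bibitem{op} E.~Opshtein. Dynamique des applications holomorphes propres de
domaines r\'eguliers et probl\`eme de l'injectivit\'e. arXiv:math/0501293 (whose
numbering we follow); \emph{Math. Ann.} 335 (2006).

\bibitem{rudin} W.~Rudin. \emph{Function theory in the unit ball of $\C^n$}.
Springer, 1980.

\bibitem{tanaka} N.~Tanaka. On the pseudo-conformal geometry of hypersurfaces of
the space of $n$ complex variables. \emph{J. Math. Soc. Japan} 14 (1962),
397--429.
\end{thebibliography}
\end{document}
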